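\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\gen}{{\mathbf g}}
\newcommand{\Scal}{\mathit{Scal}}
\newcommand{\trace}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mpc}{p_{\mathrm{c}}}
\begin{document}
\title[Weakly Bochner-flat K\"ahler 6-manifolds]
{Weakly Bochner-flat K\"ahler 6-manifolds,\\
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Apostolov, Calderbank, Gauduchon and T\o nnesen-Friedman classified compact
weakly Bochner-flat (WBF) K\"ahler $6$-manifolds, and showed that those with
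nonparallel Ricci form carry only one WBF metric up to automorphism and scale.
We give a short proof of their theorem, starting, as they do, from the general
structure theory of hamiltonian $2$-forms.

Completing a square reduces the algebraic system behind the classification to
the vanishing of one function of one variable, which is monotone or convex
whenever a metric exists. Uniqueness follows by recovering the data of the
construction from a divisor with negative normal bundle.
\end{abstract}
\maketitle

Let $(M,g,J,\omega)$ be a K\"ahler manifold of real dimension $2m\geq4$ with
Ricci form $\rho$. One calls $g$ \emph{weakly Bochner-flat} (WBF) when its
Bochner tensor has zero divergence. By~\cite{I}, this amounts to asking that
$\tilde\rho=\rho-\frac{\Scal_g}{2(m+1)}\omega$ be a \emph{hamiltonian
$2$-form}, that is,
\begin{equation}\label{ham}
2\nabla_X\tilde\rho=d\trace\tilde\rho\wedge(JX)^\flat
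-(Jd\trace\tilde\rho)\wedge X^\flat\qquad(X\in TM).
\end{equation}
The number $\ell$ of nonconstant eigenvalues of $\tilde\rho$ relative to
$\omega$ is the \emph{order} of $g$.

The compact WBF $6$-manifolds were determined by Apostolov, Calderbank,
Gauduchon and T\o nnesen-Friedman~\cite[Thm.~8]{IV}. The order is $0$ or $1$.
Order $0$ gives local products of K\"ahler--Einstein metrics. Order $1$ gives
one $\C P^2$-bundle over $\C P^1$ and an explicit list of $\C P^1$-bundles over
K\"ahler--Einstein surfaces and ruled surfaces, each with an essentially unique
WBF metric. Our purpose is to reprove this result, which is stated in full as
Theorem~\ref{main} below.

The original proof adds three steps to the structure theory
of~\cite{I,II}. The first rules out order $2$ by a theorem on extremal metrics
from~\cite{III}. Wang~\cite{Wang} has recently simplified this step, and proved
that $\ell\leq1$ in all dimensions. We use the same auxiliary polynomial as Wang,
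but in dimension $6$ need only look at its degree.

Our contribution concerns the other two steps, for which we know of no earlier
simplification. The second, by far the longest, counts the solutions of two
polynomial equations in the parameters $x_1,x_2$ of the K\"ahler class. In
\cite[App.~A]{IV} one eliminates $x_2$ and studies a two-parameter family of
sextics, through a series of estimates which ends with a comparison of
$24$-digit integers. We eliminate both $x_1$ and $x_2$ in favour of a constant
$B$ which measures the failure of the metric to be Einstein. What remains is
\begin{equation*}
(1-2s_1B+B^2)(1-2s_2B+B^2)=(1-B^2/5)^2,
\end{equation*}
where $s_1,s_2$ are the Ricci eigenvalues of the base. Existence, nonexistence
and uniqueness of solutions can be read off from this equation, for
K\"ahler--Einstein and ruled bases at once.

The third step compares arbitrary WBF metrics on the same complex manifold. In
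\cite{IV} it uses Tian's classification of positive K\"ahler--Einstein surfaces,
Calabi's theorem on isometry groups of extremal metrics, and the nonexistence
theorems for constant scalar curvature metrics in~\cite{III}. For the
$\C P^1$-bundles we replace these by two elementary properties of
$P(\cO\oplus\cL)$ with $\cL$ ample.

The paper is arranged as follows. Section~\ref{s:theory} states the general
theory that we quote, bounds the order, and sets up the algebraic equations.
These are solved in section~\ref{s:solve}, and the classification is completed
in section~\ref{s:class}. Besides the general theory, we use classical theorems
of Narasimhan--Seshadri, Bando--Mabuchi and Matsushima--Lichnerowicz. We keep
the notation of~\cite{IV}, but assume none of its results.

\tableofcontents

\section{Hamiltonian 2-forms and the WBF equations}\label{s:theory}

Throughout, $M$ is compact and connected. Propositions~\ref{p:general}
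and~\ref{p:one} below are quoted from the general theory. They give the form that
a WBF metric must take, without deciding when one exists.

\subsection{The order of a WBF metric}\label{s:order}

If $\ell=0$, then $\trace\tilde\rho$ is constant, so $\rho$ is parallel
by~\eqref{ham}. Its eigenbundles then split $M$ locally as a product of
K\"ahler--Einstein manifolds. For positive order we have the following.

\begin{prop}[{\cite[Introduction, Theorem, (ii)]{I},
\cite[Thm.~5]{II}}]\label{p:general}
Let $g$ be a WBF metric of order $\ell\geq1$ on $M^{2m}$, and let $\Mpc$ be a
polynomial of degree $m-\ell$ whose roots are the constant eigenvalues of
$\tilde\rho$. There are real numbers $c$ and $\beta_0<\cdots<\beta_\ell$, a smooth
function $\Theta$ on $[\beta_0,\beta_\ell]$, and a polynomial $Q$ of degree
$\ell+1$ such that, with $R(t)=\prod_{j=0}^\ell(t-\beta_j)$,
\begin{equation*}
(\Mpc\Theta)'=\Mpc Q,\qquad \Theta(\beta_j)=0,\qquad
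\Theta'(\beta_j)=-cR'(\beta_j)\qquad(0\leq j\leq\ell).
\end{equation*}
\end{prop}
(The degree of $Q$ is exactly $\ell+1$ because, by~\cite{I}, a smaller degree
makes $g$ Einstein, hence of order $0$.)

As in~\cite{Wang}, consider $G=\Mpc(\Theta+cR)$. Since $\Mpc\Theta$ is a
polynomial of degree $m+2$ and $\Mpc R$ has degree $m+1$, $G$ is a polynomial of
degree $m+2$. Each $\beta_j$ is a multiple root of $G$, so $2(\ell+1)\leq m+2$.
For $m=3$, which we assume from now on, this gives $\ell\leq1$.

\subsection{Admissible metrics}\label{s:adm}

We write $P(E)$ for the bundle of lines in $E$. Following~\cite{III}, a bundle
$M=P(E_0\oplus E_\infty)\to S$ is \emph{admissible} when:
\begin{itemize}
\item the universal cover of $S$ is a product of K\"ahler manifolds
$(S_a,\pm g_a,\pm\omega_a)$, $a\in\cA$, of complex dimensions $d_a>0$, and each
$\omega_a$ descends to $S$;
\item $E_0,E_\infty$ are projectively flat hermitian holomorphic bundles, of
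ranks $d_0+1$, $d_\infty+1$, and $\omega_S=\sum_{a\in\cA}\omega_a$ satisfies
\begin{equation*}
[\omega_S/2\pi]=\frac{c_1(E_\infty)}{d_\infty+1}-\frac{c_1(E_0)}{d_0+1}.
\end{equation*}
\end{itemize}
Removing $P(E_0)$ and $P(E_\infty)$ from $M$ leaves a principal
$\C^\times$-bundle $M^0$ over $\hat S=P(E_0)\times_SP(E_\infty)$. Let
$(g_0,\omega_0)$ and $(-g_\infty,-\omega_\infty)$ be the fibrewise Fubini--Study
metrics of the two factors, with Einstein constants $d_0+1$ and $d_\infty+1$.
Put $\hat\cA=\cA\cup\{0,\infty\}$, $x_0=1$ and $x_\infty=-1$. A K\"ahler metric on
$M$ is \emph{admissible} if on $M^0$
\begin{equation}\label{metric}
g=\sum_{a\in\hat\cA}\frac{1+x_az}{x_a}g_a+\frac{dz^2}{\Theta(z)}
+\Theta(z)\theta^2,\qquad
\omega=\sum_{a\in\hat\cA}\frac{1+x_az}{x_a}\omega_a+dz\wedge\theta.
\end{equation}
Here $z\colon M\to[-1,1]$ is a momentum map for $S^1\subset\C^\times$, and
$\theta$ is a connection form with $d\theta=\sum_{a\in\hat\cA}\omega_a$. For
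$a\in\cA$, the constants $x_a$ satisfy $0<|x_a|<1$ and $\omega_a/x_a>0$. Finally
$\Theta$ is smooth on $[-1,1]$, with
\begin{equation}\label{bdry}
\Theta>0\text{ on }(-1,1),\qquad\Theta(\pm1)=0,\qquad\Theta'(\pm1)=\mp2.
\end{equation}
Every such choice of $x_a$ and $\Theta$ gives a smooth K\"ahler metric on
$M$~\cite[\S1.3]{III}.

\begin{rem}\label{r:data}
The data $(\omega_a,x_a)_{a\in\hat\cA}$ and $\Theta$ determine $g$ up to the
$\C^\times$-action. Indeed, \eqref{metric} gives $\theta=d^cy$, where
$y=\int_0^zdt/\Theta(t)$. For a second metric with the same data, $y-y'$ is
$\C^\times$-invariant and pluriharmonic, hence constant because $\hat S$ is
compact. Acting by an element of $\C^\times$, we obtain $y=y'$, and therefore
$z=z'$ and $\theta=\theta'$.
\end{rem}

\subsection{WBF metrics of order 1}

For an admissible metric we set
$\Mpc(z)=\prod_{a\in\hat\cA}(1+x_az)^{d_a}$.

\begin{prop}[{\cite[Introduction, Theorem, (ii)]{I},
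\cite[Thm.~1]{III}}]\label{p:one}
A WBF metric of order $1$ on $M^6$ is, after rescaling, an admissible metric on an
admissible bundle, and there is a polynomial $Q$ of degree $2$ such that\textup:
\begin{itemize}
\item $(\Mpc\Theta)'=\Mpc Q$\textup;
\item if $d_a>0$, the Ricci form of $\pm g_a$ is $s_a\omega_a$, where
$2s_a=Q(-1/x_a)$.
\end{itemize}
Conversely, an admissible metric with these properties is WBF.
\end{prop}
(Theorem~1 of~\cite{III} is the order $1$ case of the structure theorem
of~\cite{II}. It assumes that two flat projective bundles on $S$ come from vector
bundles. This is automatic here, since either $d_0=d_\infty=0$ or
$\dim_\C S\leq1$.)

We pass to algebraic equations in the same way as~\cite[\S3]{IV}. Letting
$z\to\pm1$ in $Q=\Theta'+\Theta\Mpc'/\Mpc$ gives $Q(-1)=(d_0+1)\Theta'(-1)$ and
$Q(1)=(d_\infty+1)\Theta'(1)$. Hence~\eqref{bdry} implies that
\begin{equation}\label{Q}
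Q(z)=B(1-z^2)+(d_0+1)(1-z)-(d_\infty+1)(1+z)
\end{equation}
for some $B\neq0$, and that
\begin{equation}\label{system}
\int_{-1}^1\Mpc Q\,dz=0,\qquad Q(-1/x_a)=2s_a\quad(a\in\cA).
\end{equation}
Conversely, given a solution of~\eqref{Q}--\eqref{system}, put
$\Theta(z)=\Mpc(z)^{-1}\int_{-1}^z\Mpc Q\,dt$. The integral vanishes to order
$d_0+1$ at $-1$ and to order $d_\infty+1$ at $1$, so $\Theta$ is smooth and has the
boundary behaviour in~\eqref{bdry}. It is positive on $(-1,1)$ because $Q$
changes sign there exactly once, from positive to negative. The conditions on
$s_0$ and $s_\infty$ hold by~\eqref{Q}. Thus we have only to
solve~\eqref{system} with $B\neq0$.

Replacing $z$ by $-z$ exchanges $E_0$ with $E_\infty$ and reverses the signs of
$B$ and of $x_a,\omega_a,s_a$ $(a\in\cA)$. There is also an integrality
constraint: for $a\in\cA$,
\begin{equation}\label{int}
d_a=1\text{ and }s_ax_a>0\quad\Longrightarrow\quad
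S_a=\C P^1\text{ and }s_a=2/q_a\text{ with }q_a\in\Z.
\end{equation}
Indeed, $\pm g_a$ then has constant positive curvature. A projectively flat
bundle on $\C P^1$ is a sum of copies of one line bundle, so
$q_a=\int_{S_a}\omega_a/2\pi$ is an integer, and $s_aq_a=2$ by Gauss--Bonnet.

\section{Admissible WBF K\"ahler metrics in dimension 6}\label{s:solve}

We treat the cases according to the complex dimension $2-d_0-d_\infty$ of $S$.

\subsection{WBF K\"ahler metrics over a point or a curve}\label{s:curve}

These cases are short, and the computation is essentially that
of~\cite[\S3.1]{IV}. With $w=(1+z)^{d_0+1}(1-z)^{d_\infty+1}$ we have
\begin{equation*}
\Mpc Q=(Bw+w')\prod_{a\in\cA}(1+x_az)^{d_a}.
\end{equation*}
If $S$ is a point, the integral of this is $B\int_{-1}^1w\,dz\neq0$, and there is
no solution.

If $S$ is a curve, we can suppose that $d_0=0$ and $d_\infty=1$, and we omit the
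index $a$. Since $\int_{-1}^1w\,dz=4/3$ and $\int_{-1}^1zw\,dz=-4/15$, the first
equation in~\eqref{system} is $B=5x/(5-x)$. The second then becomes
\begin{equation*}
s=\frac{3x^2-4x+5}{x(5-x)}=1+\frac{(1-x)(5-4x)}{x(5-x)}
=-2+\frac{(1+x)(5+x)}{x(5-x)}.
\end{equation*}
For $-1<x<0$ this gives $s<-2$, contrary to~\eqref{int}. For $0<x<1$ it gives
$s>1$, so that $S=\C P^1$, $q=1$ and $s=2$. The equation is then
$5x^2-14x+5=0$, which has exactly one root in $(0,1)$. There is therefore exactly
one solution, and it lives on
\begin{equation}\label{blowup}
P(\cO\oplus\cO(1)\otimes\C^2)\to\C P^1.
\end{equation}

\subsection{WBF K\"ahler metrics over a complex surface}\label{s:surface}

Now let $d_0=d_\infty=0$, so that $M=P(\cO\oplus\cL)$ with
$c_1(\cL)=[\omega_S/2\pi]$, and $Q(z)=B(1-z^2)-2z$. If the base has a single
factor, we count it twice, with $x_1=x_2$ and $s_1=s_2$. In either case
$\Mpc=(1+x_1z)(1+x_2z)$, and~\eqref{system} reads
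\begin{equation}\label{xsystem}
B(5+x_1x_2)=5(x_1+x_2),\qquad
\frac{B}{x_a^2}-\frac{2}{x_a}=B-2s_a\quad(a=1,2).
\end{equation}
We choose the sign of $z$ so that $B>0$, or equivalently $x_1+x_2>0$.

Complete the square by putting $u_a=B/x_a-1$. Multiplying the first equation by
$B/(5x_1x_2)$ and the others by $B$, we see that~\eqref{xsystem} is equivalent to
\begin{equation}\label{usystem}
u_1u_2=1-B^2/5,\qquad u_a^2=r_a(B):=1-2s_aB+B^2\quad(a=1,2).
\end{equation}
Hence, writing $\sigma=s_1+s_2$, the constant $B$ must be a zero of
\begin{equation}\label{Phi}\begin{split}
\Phi(B)&:=\frac{r_1(B)r_2(B)-(1-B^2/5)^2}{2B^2}\\
&\phantom{:}=\frac{12}{25}B^2+\frac65+2s_1s_2-\sigma\Bigl(B+\frac1B\Bigr).
\end{split}\end{equation}
To keep track of the square roots, note that the first equation
in~\eqref{xsystem} gives
\begin{equation*}
u_1=\frac{x_2}{x_1}\cdot\frac{5-x_1^2}{5+x_1x_2},\qquad
u_2=\frac{x_1}{x_2}\cdot\frac{5-x_2^2}{5+x_1x_2}.
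\end{equation*}
So $u_1$ and $u_2$ both have the sign of $x_1x_2$, and consequently $B<\sqrt5$.

\begin{lemma}\label{l:opposite}
If~\eqref{xsystem} has a solution with $B>0$ and $-1<x_2<0<x_1<1$, then $s_1>1$,
$s_2<-1$ and $(s_1,s_2)\neq(2,-2)$.
\end{lemma}
\begin{proof}
Here $B-1<u_1<0$ and $u_2<-B-1$. Thus $r_1(B)<(B-1)^2$ and $r_2(B)>(B+1)^2$, which
say that $s_1>1$ and $s_2<-1$. If $(s_1,s_2)=(2,-2)$, then
$\Phi(B)<\frac{12}5+\frac65-8<0$, a contradiction.
\end{proof}

By~\eqref{int}, $s_1>1$ and $s_2<-1$ would force $(s_1,s_2)=(2,-2)$. Opposite
signs therefore never occur, and both $x_1$ and $x_2$ are positive. In particular
$\omega_S$ is a K\"ahler form and $\cL$ is ample.

\begin{lemma}\label{l:count}
Let $s_1\geq s_2$ be real. The number of solutions $(B,x_1,x_2)$
of~\eqref{xsystem} with $x_1,x_2\in(0,1)$ is
\begin{enumerate}
\item one, if $s_1<1$ and $\sigma>0$\textup;
\item one, if $s_1\geq1$ and $\sigma<0$\textup;
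\item zero, if $s_1\geq1$ and $\sigma\geq0$\textup;
\item zero, if $s_1\leq2/3$ and $\sigma\leq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $x_a=B/(1+u_a)$, we are counting the zeros $B\in(0,\sqrt5)$ of $\Phi$ for
which $r_a(B)>0$ and $u_a=\sqrt{r_a(B)}>B-1$ for $a=1,2$. Observe that
\begin{equation*}
r_2(B)\geq r_1(B)=(B-1)^2+2(1-s_1)B.
\end{equation*}
If $s_1<1$, the inequalities always hold. We must then count the zeros of $\Phi$
in $(0,\sqrt5)$, and $\Phi(\sqrt5)>0$ by the first expression in~\eqref{Phi}. If
$s_1\geq1$, they force $B<1$, and they hold precisely when $B<b$, where
$b\in(0,1]$ is the smallest root of $r_1$. We must then count the zeros in
$(0,b)$, and the same expression gives $\Phi(b)<0$. The second expression
in~\eqref{Phi} gives
\begin{equation*}
\Phi'(B)=\tfrac{24}{25}B-\sigma(1-B^{-2}),
\end{equation*}
which is positive on $(0,1]$ whenever $\sigma\geq0$.

(1) Here $0<\sigma<2$, so for $B>1$ the inequality of arithmetic and geometric
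means gives
\begin{equation*}
\tfrac12\Phi'(B)>\tfrac6{25}B+\tfrac6{25}B+B^{-2}-1
\geq\bigl(\tfrac{972}{625}\bigr)^{1/3}-1>0.
\end{equation*}
Thus $\Phi$ increases strictly from $-\infty$ to $\Phi(\sqrt5)>0$.

(2) Here $\Phi$ is convex, tends to $+\infty$ at $0$, and is negative at $b$. It
therefore has exactly one zero in $(0,b)$.

(3) Here $\Phi$ is increasing on $(0,b]$ and negative at $b$.

(4) Put $t=\max(s_1,0)\leq2/3$. Then $s_1\leq t$ and $s_2\leq-t$, so
\begin{equation*}
r_1(B)r_2(B)\geq(1+B^2)^2-4t^2B^2>1,
\end{equation*}
and $\Phi$ is positive on $(0,\sqrt5)$.
\end{proof}

The lemma omits only the range $2/3<s_1<1$, $\sigma\leq0$. There $s_1\neq s_2$,
so $S_1$ is a curve, and~\eqref{int} excludes such a value of $s_1$. Hence a
metric exists exactly in cases (1) and (2). In both of them
\begin{equation}\label{bounds}
s_1>0,\qquad\sigma<2.
\end{equation}

\subsection{The base surfaces}\label{s:base}

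It remains to express cases (1) and (2) in terms of $S$ and $\cL$. This
translation follows~\cite[\S3]{IV}.

If the base has a single factor, the condition is $0<s_1=s_2<1$. Then $S$ is a
positive K\"ahler--Einstein surface, so its Picard group is the torsion-free
group $H^2(S,\Z)$. Let $\cK$ be its canonical bundle and $p$ its Fano index, so
that $c_1(S)/p$ is primitive. As $c_1(S)=s_1c_1(\cL)$, the condition says that
$\cL=\cK^{-q/p}$ for an integer $q>p$.

If there are two factors, then $S_1=\C P^1$ by~\eqref{int} and~\eqref{bounds}.
The group $\pi_1(S)$ acts freely on $\C P^1\times S_2$ by products of
holomorphic isometries. Every rotation of $\C P^1$ has a fixed point, so the
action on $S_2$ is also free, and it is properly discontinuous because $\C P^1$
is compact. Thus $S$ is a flat $PU(2)$-bundle of projective lines over the
compact Riemann surface $\Sigma=S_2/\pi_1(S)$.

We recall the theorem of Narasimhan and Seshadri~\cite{NS} in the following form
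(see~\cite{Don,Kob}): a holomorphic bundle $E\to\Sigma$ has a projectively flat
hermitian metric if and only if it is polystable, and this metric is unique up to
a conformal factor and an automorphism of $E$. Our surfaces are therefore exactly
the $P(E)\to\Sigma$ with $E$ polystable of rank $2$.

Let $\gen$ be the genus of $\Sigma$, let $\mathbf v$ be the first Chern class of
the vertical tangent bundle of $P(E)$, and let $\mathbf f$ be the class of a
fibre. If the fibres have area $2\pi q_1$ and $\Sigma$ has area $2\pi q_2$, then
\begin{equation*}
c_1(\cL)=\tfrac12q_1\mathbf v+q_2\mathbf f,\qquad s_1=2/q_1,\qquad
s_2=2(1-\gen)/q_2.
\end{equation*}
Conversely, any such class with $q_1,q_2>0$ is $[\omega_S/2\pi]$ for a local
product of metrics of constant curvature. For $\gen=0$ we have $\sigma>0$, and
the condition is that $s_1,s_2<1$. For $\gen\geq1$ we have $s_1>s_2$, and $\sigma$
has the sign of $q_2-q_1(\gen-1)$. We have proved the following.

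\begin{prop}\label{p:list}
The pairs $(S,\cL)$ for which~\eqref{xsystem} has a solution with $B>0$, for some
admissible structure on $P(\cO\oplus\cL)\to S$, are exactly the following.
\begin{itemize}
\item[$(a)$] $S$ is a positive K\"ahler--Einstein surface of Fano index $p$, and
$\cL=\cK^{-q/p}$ for an integer $q>p$.
\item[$(b)$] $S=P(E)$, where $E$ is polystable of rank $2$ over a compact Riemann
surface of genus $\gen$, and $\cL$ is any holomorphic line bundle with
$c_1(\cL)=\frac12q_1\mathbf v+q_2\mathbf f$, where one of the following
holds\textup:
\begin{itemize}
\item $\gen=0$ \textup(so $S=\C P^1\times\C P^1$\textup), $q_1>2$ and
$q_2>2$\textup;
\item $\gen\geq1$, $q_1>2$ and $q_2>q_1(\gen-1)$\textup;
\item $\gen\geq2$, $q_1\in\{1,2\}$ and $0<q_2<q_1(\gen-1)$.
\end{itemize}
\end{itemize}
\end{prop}

\begin{rem}
The classes $\mathbf h=c_1(\cO_E(1))$ and $\mathbf f$ form a basis of $H^2(S,\Z)$,
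and $\mathbf v=2\mathbf h+(\deg E)\mathbf f$. So $\cL$ exists in $(b)$ if and only
if $q_1$ and $q_2+\frac12q_1\deg E$ are integers. An aside
in~\cite[Thm.~7]{IV} confines odd $\deg E$ to $\gen>1$. However, elliptic curves
also carry stable rank $2$ bundles of odd degree~\cite{Atiyah}, and these are
included in $(b)$.
\end{rem}

\section{The classification of compact WBF K\"ahler 6-manifolds}\label{s:class}

To compare WBF metrics without assuming that they share a K\"ahler class or a
ruling, we use the ampleness of $\cL$. The first part of the next lemma is a
familiar rigidity property of exceptional divisors.

\begin{lemma}\label{l:ample}
Let $\cL$ be an ample line bundle on a compact connected complex surface $S$. Let
$S_+=P(\cO\oplus0)$ and $S_-=P(0\oplus\cL)$ be the sections of
$\pi\colon M=P(\cO\oplus\cL)\to S$, with normal bundles $\cL$ and $\cL^{-1}$.
\begin{enumerate}
\item $S_-$ is the only smooth compact connected complex surface in $M$ with
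ample conormal bundle. Hence the complex manifold $M$ determines $(S,\cL)$ up to
isomorphism.
\item If $M$ has a K\"ahler metric with parallel Ricci form, then $M$ is Fano.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $D$ be such a surface. Its normal bundle has no nonzero holomorphic
sections, so the generator of the $\C^\times$-action is tangent to $D$, and $D$ is
invariant. Thus $D$ is $S_+$, $S_-$, or the inverse image of a curve in $S$. The
normal bundle is ample in the first case, and has degree zero on a fibre of $\pi$
in the last. This leaves $S_-$.

(2) The K\"ahler form is the sum of its restrictions to the Ricci eigenbundles,
which are parallel semipositive $(1,1)$-forms. One of them, $\alpha$, has
integral $k>0$ over the fibres of $\pi$. By Leray--Hirsch,
$[\alpha]=k[S_+]+\pi^*\gamma$ with $\gamma\in H^2(S,\R)$. Restricting to $S_-$,
which is disjoint from $S_+$, shows that $\gamma$ contains a semipositive form.
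With $\lambda=c_1(\cL)$, it follows that
\begin{equation*}
\int_M\alpha^3=k^3\lambda^2+3k^2\lambda\cdot\gamma+3k\gamma^2>0.
\end{equation*}
So $\alpha$ has full rank, and the metric is Einstein. The Einstein constant is
positive because $c_1(M)$ has degree $2$ on the fibres.
\end{proof}

\begin{thm}[{\cite[Thm.~8]{IV}}]\label{main}
A compact connected WBF K\"ahler $6$-manifold $(M,g,J,\omega)$ has order $0$ or
$1$.
\begin{itemize}
\item[(i)] If the order is $0$, it is locally a product of K\"ahler--Einstein
manifolds.
\item[(ii)] If the order is $1$, then $(M,J)$ is biholomorphic to
\begin{itemize}
\item[$(a)$] $P(\cO\oplus\cL)$ over a positive K\"ahler--Einstein surface, as in
Proposition~\textup{\ref{p:list}}$(a)$, or
\item[$(b)$] $P(\cO\oplus\cL)$ over a ruled surface, as in
Proposition~\textup{\ref{p:list}}$(b)$, or
\item[$(c)$] $P(\cO\oplus\cO(1)\otimes\C^2)\to\C P^1$.
\end{itemize}
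\end{itemize}
Every complex manifold in $(a)$--$(c)$ carries a WBF K\"ahler metric. This metric
has order $1$ and is unique up to automorphism and scale.
\end{thm}
\begin{proof}
The bound on the order and part (i) were proved in \S\ref{s:order}. Part (ii) and
the existence of the metrics follow from Proposition~\ref{p:one},
\S\ref{s:curve} and Proposition~\ref{p:list}. Let $M$ now be one of the manifolds
$(a)$--$(c)$.

\smallbreak
\emph{There is no WBF metric of order $0$ on $M$.} In cases $(a)$ and $(b)$, put
$\lambda=c_1(\cL)$. Adjunction and~\eqref{bounds} give
\begin{equation*}
c_1(M)|_{S_-}\cdot\lambda=(c_1(S)-\lambda)\cdot\lambda
=(\tfrac12\sigma-1)\lambda^2<0.
\end{equation*}
Thus $M$ is not Fano, and Lemma~\ref{l:ample}(2) applies. In case $(c)$,
$M=P(\cO(-1)\oplus\cO\otimes\C^2)$ is the blow-up of $\C P^3$ along a line. It is
Fano, and $\Aut(M)^0$ is the stabilizer of the line in $PGL(4,\C)$, which is not
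reductive. By the Matsushima--Lichnerowicz theorem~\cite{Lich,Mat}, a Fano
manifold with a K\"ahler metric of constant scalar curvature has reductive
automorphism group. So there is no metric of order $0$ in this case either.

\smallbreak
\emph{Any two WBF metrics $g,g'$ of order $1$ on $M$ agree up to automorphism and
scale.} After rescaling, each is admissible for some presentation of $M$ as a
bundle of type $(a)$, $(b)$ or $(c)$. By Remark~\ref{r:data}, it suffices to find
an isomorphism of the two bundles which matches the data $\omega_a$, $x_a$ and
$B$, since these determine $\Theta$.

If $M$ is Fano, both presentations are~\eqref{blowup}, and $x$ and $B$ are fixed
by \S\ref{s:curve}. The forms $\pm\omega_a$ are round metrics of area $2\pi$ on
the factors of $\hat S=\C P^1\times\C P^1$. They are unique up to
$SL(2,\C)\times SL(2,\C)$, whose action lifts to $M$, and we are done.

Otherwise both presentations are of type $(a)$ or $(b)$. By
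Lemma~\ref{l:ample}(1) we may take them to have the same $S$ and $\cL$. We then
have two K\"ahler forms $\omega_S,\omega_S'\in2\pi c_1(\cL)$ with parallel Ricci
forms $\rho_S,\rho_S'$. We claim that they differ by an automorphism of $S$ which
lifts to $\cL$.

Suppose first that $S$ is Fano, so that each presentation is of type $(a)$, or of
type $(b)$ with $\gen=0$. Then $\rho_S$ is positive and parallel, so it is a
K\"ahler form with the same Levi-Civita connection as $\omega_S$. It is thus its
own Ricci form, and the same is true of $\rho_S'$. By Bando--Mabuchi~\cite{BM},
two such K\"ahler--Einstein forms differ by an element of $\Aut(S)^0$. This
element preserves $c_1(\cL)$ and hence $\cL$, so we can assume that
$\rho_S=\rho_S'$. Then $\omega_S-\omega_S'$ is parallel and exact, hence zero.

Suppose next that $S=P(E)\to\Sigma$ with $\gen\geq1$. The ruling is unique, since
its fibres are the only rational curves in $S$, and $c_1(\cL)$ determines $q_1$
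and $q_2$. There is only one constant curvature metric of area $2\pi q_2$ on the
Riemann surface $\Sigma$, so $\omega_2=\omega_2'$. The forms $\omega_1,\omega_1'$
are the fibrewise Fubini--Study forms, of area $2\pi q_1$, of two projectively
flat hermitian metrics on $E$. By the uniqueness recalled in \S\ref{s:base}, they
differ by an automorphism of $E$. This lifts to $\cL$, which is the tensor
product of $\cO_E(q_1)$ and a line bundle from $\Sigma$. The claim is proved.

We may therefore assume that $\omega_S=\omega_S'$. The Ricci eigenvalues
$s_1\geq s_2$ then agree, and so do $x_1$, $x_2$ and $B$, by Lemma~\ref{l:count}.
If $s_1\neq s_2$, the forms $\omega_1,\omega_2$ are the restrictions of $\omega_S$
to the Ricci eigenbundles. If $s_1=s_2$, then $u_1=u_2$, so $x_1=x_2$ and only
$\omega_S$ enters~\eqref{metric}. In both cases all the data coincide.
\end{proof}

\begin{rem}
The range omitted from Lemma~\ref{l:count} really does behave differently. For
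$(s_1,s_2)=(9/10,-1)$, the function $\Phi$ is positive near both ends of
$(0,\sqrt5)$, while $\Phi(1/2)=-23/100$, so~\eqref{xsystem} has two solutions with
$x_1,x_2\in(0,1)$. The last remark of~\cite{IV} reports a failure of uniqueness
for $s_1,s_2\in(2/3,1)$. Lemma~\ref{l:count}(1) shows that for those values the
solution with $x_1,x_2\in(0,1)$ is in fact unique.
\end{rem}

\begin{thebibliography}{99}

\bibitem{I} V. Apostolov, D. M. J. Calderbank and P. Gauduchon,
\emph{Hamiltonian $2$-forms in K\"ahler geometry, I General theory},
J. Differential Geom. \textbf{73} (2006), 359--412.

\bibitem{II} V. Apostolov, D. M. J. Calderbank, P. Gauduchon and
C. W. T\o nnesen-Friedman, \emph{Hamiltonian $2$-forms in K\"ahler geometry, II
Global classification}, J. Differential Geom. \textbf{68} (2004), 277--345.

\bibitem{III} V. Apostolov, D. M. J. Calderbank, P. Gauduchon and
C. W. T\o nnesen-Friedman, \emph{Hamiltonian $2$-forms in K\"ahler geometry, III
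Extremal metrics and stability}, Invent. Math. \textbf{173} (2008), 547--601.
Numbering as in arXiv:math/0511118.

\bibitem{IV} V. Apostolov, D. M. J. Calderbank, P. Gauduchon and
C. W. T\o nnesen-Friedman, \emph{Hamiltonian $2$-forms in K\"ahler geometry, IV
Weakly Bochner-flat K\"ahler manifolds}, Comm. Anal. Geom. \textbf{16} (2008),
91--126. Our references are to the preprint arXiv:math/0511119.

\bibitem{Atiyah} M. F. Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{BM} S. Bando and T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler
metrics modulo connected group actions}, in Algebraic Geometry (Sendai, 1985),
Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 11--40.

\bibitem{Don} S. K. Donaldson, \emph{A new proof of a theorem of Narasimhan and
Seshadri}, J. Differential Geom. \textbf{18} (1983), 269--277.

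\bibitem{Kob} S. Kobayashi, \emph{Differential Geometry of Complex Vector
Bundles}, Iwanami Shoten and Princeton University Press, 1987.

\bibitem{Lich} A. Lichnerowicz, \emph{G\'eom\'etrie des groupes de
transformations}, Dunod, Paris, 1958.

\bibitem{Mat} Y. Matsushima, \emph{Sur la structure du groupe
d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e kaehl\'erienne},
Nagoya Math. J. \textbf{11} (1957), 145--150.

\bibitem{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector
bundles on a compact Riemann surface}, Ann. of Math. \textbf{82} (1965),
540--567.

\bibitem{Wang} X. Wang, \emph{Rigidity of compact weakly Bochner-flat K\"ahler
metrics}, preprint, arXiv:2612.50899.

\end{thebibliography}
\end{document}
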